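\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{The canonical volume of 3-folds of general type with $\chi>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand\Vol{\text{\rm Vol}}
\newcommand\OO{{\mathcal{O}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that $h^{2,0}$ and $\chi(\OO)$ are at most
$\frac13K^3+15(K^3)^{3/4}$ for every 3-fold of general type of large
canonical volume $K^3$. The coefficient $\frac13$ is optimal up to a
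factor less than $2$. As a consequence these 3-folds satisfy the sharp
inequality $K^3\geq\frac43|\chi(\OO)|-2$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a smooth complex projective 3-fold of general type and $X$
a minimal model of $V$. The canonical volume $\Vol(V)=K_X^3$ and the
Euler characteristic $\chi(\OO_V)=1-q+h^{2,0}-p_g$ are birational
invariants, and the geography problem asks how they are related. When
$X$ is Gorenstein, $\chi(\OO_V)$ is negative. In general the
singularities of $X$ allow $\chi(\OO_V)$ to be positive and arbitrarily
large. For instance, divide a product of hyperelliptic curves of genera
$2,2,g$ by the diagonal involution. The quotient has $p_g=0$,
$\chi(\OO)=4g+5$ and volume $24(g-1)$. On such a 3-fold there is no
canonical map to study, and the volume has to be estimated from the
holomorphic 2-forms.

The following results are known.
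\begin{itemize}
\item J. A. Chen and M. Chen \cite{CC} proved that
$\Vol(V)\geq\frac1{30}$ when $\chi(\OO_V)\leq0$. The minimum of the
volume over all 3-folds is the subject of the recent work \cite{BDY}.
\item For negative $\chi(\OO_V)$ the optimal slope is $\frac43$.
J. A. Chen, M. Chen and C. Jiang \cite{CCJ} proved that
$\Vol(V)\geq\frac43p_g-\frac{10}3$ when $p_g\geq21$, and Hu and Zhang
\cite{HZ} proved that $\Vol(V)\geq-\frac43\chi(\OO_V)$ when $q>0$.
\item For positive $\chi(\OO_V)$, J. A. Chen and Hacon \cite{CH} proved
that $\chi(\OO_V)\leq c\,\Vol(V)$ with a very large universal constant
$c$. M. Chen and Z. Jiang \cite{CJ} proved the existence of linear
inequalities between the volume and $h^{p,0}$ in every dimension.
\end{itemize}

Our main result determines the slope for positive $\chi(\OO_V)$ up to a
factor less than $2$.

\begin{thm}\label{main}
Let $V$ be a smooth projective 3-fold of general type with
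$\Vol(V)>2^{24}$.
\begin{itemize}
\item[(i)] One has
$$\chi(\OO_V)\leq h^{2,0}(V)+1\leq\tfrac13\Vol(V)+15\,\Vol(V)^{3/4}.$$
\item[(ii)] The coefficient $\frac13$ can be replaced by $\frac29$,
unless $V$ is birationally fibred by curves of genus $2$, or is covered
by surfaces whose minimal models satisfy $K^2<3q$.
\end{itemize}
\end{thm}

The products of curves above suggest that the best coefficient might be
$\frac16$. It is in fact larger.

\begin{exmp}\label{ex}
For each $l\geq3$ there is a 3-fold of general type with $p_g=q=0$,
$\chi(\OO)=3l+1$ and volume at most $\frac{53}3l-12$. It is constructed
in \ref{construction}.
\end{exmp}

So the best coefficient in Theorem \ref{main}(i) lies between
$\frac9{53}$ and $\frac13$. We have not determined it. The theorem does
give the optimal inequality for $|\chi|$, and for irregular 3-folds the
error term can be removed.

\begin{cor}\label{cor}
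Let $V$ be a smooth projective 3-fold of general type.
\begin{itemize}
\item[(i)] If $\Vol(V)>2^{24}$, then
$\Vol(V)\geq\frac43|\chi(\OO_V)|-2$. Equality occurs for arbitrarily
large volume.
\item[(ii)] If the algebraic fundamental group of $V$ is infinite, for
instance if $q(V)>0$, then $\Vol(V)\geq3\chi(\OO_V)$.
\end{itemize}
\end{cor}

The proof makes no use of pluricanonical maps or of the classification
of singularities. In section 2 we bound the order to which a 2-form can
vanish at many very general points. This combines the semistability of
the cotangent sheaf with a weighted version of an argument of K\"uchle
\cite{Ku}. In section 3 we treat 3-folds covered by surfaces of small
degree. In section 4 we show that on any other 3-fold the curves of
small degree, if there are any, form a fibration, and we finish the
proof by counting jets of closed 2-forms.

We write $\sim_{\bQ}$ for $\bQ$-linear equivalence and $\equiv$ for
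numerical equivalence.

\section{\bf Bounding the vanishing order of 2-forms}

\begin{setup}\label{setup}{\bf Set up.}
Let $X$ be a $\bQ$-factorial terminal minimal model of $V$ and write
$K=K_X$. After blowing up $V$ we have a morphism $\pi:V\to X$. Put
$h=h^0(V,\Omega^2_V)$.

Fix a countable algebraically closed field $k\subset\bC$ over which
$\pi$ is defined. A point of $X$, or of a power of $X$, is {\it very
general} if it lies on no proper subvariety defined over $k$. Any two
very general points are conjugate under $\Aut(\bC/k)$. Near such a
point we identify $X$ with $V$.

The tangent sheaf of a canonical model is semistable with respect to
the canonical class, by \cite[Theorem A]{Gu}. Hence so is the sheaf of
reflexive 2-forms, which has rank $3$ and determinant twice the
canonical class. The divisors of $X$ that are contracted on the
canonical model have $K^2$-degree zero. So every subsheaf
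$\mathcal F\subset\Omega_X^{[2]}$ of rank $r$ satisfies
\begin{equation}\label{ss}
K^2\cdot c_1(\mathcal F)\leq\tfrac23\,rK^3.
\end{equation}
\end{setup}

\begin{setup}\label{ass}{\bf Assumptions.}
Fix rational numbers $0<\xi\leq m$ and algebraically independent
functions $z_1,z_2,z_3\in k(X)$. At a very general point $x$, the
functions $u_i=z_i-z_i(x)$ are local coordinates. Let $v_x$ be the
monomial valuation which gives them the weights
$\frac1m,\frac1m,\frac1\xi$. For a curve $\Gamma\subset X$ put
$$\mu_x(\Gamma)=\sum_\gamma\min\{m\ord_\gamma u_1,\ m\ord_\gamma u_2,\
\xi\ord_\gamma u_3\},$$
where $\gamma$ runs over the branches of $\Gamma$ at $x$. Then
$\mu_x(\Gamma)\leq m\mult_x\Gamma$. If $D$ is an effective
$\bQ$-divisor not containing $\Gamma$, then
$(D\cdot\Gamma)_x\geq v_x(D)\mu_x(\Gamma)$. Set
$$b=m^2\xi,\qquad N=\lfloor K^3/b\rfloor-6.$$
We assume:
\begin{itemize}
\item[(1)] $N\geq1$;
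\item[(2)] $K\cdot\Gamma\geq\mu_x(\Gamma)$ for every curve $\Gamma$
through a very general point $x$.
\end{itemize}
Finally we fix a very general point $(x_1,\dots,x_N)\in X^N$ and write
$v_i=v_{x_i}$ and $\mu_i=\mu_{x_i}$.
\end{setup}

For $\xi=m$, the proof of the next lemma is that of K\"uchle \cite{Ku}.

\begin{lem}\label{multi}
Under Assumptions \ref{ass}, every effective divisor $D$ on $X$
satisfies
$$K^2\cdot D\geq b\sum_{i=1}^Nv_i(D).$$
\end{lem}

\begin{proof}
We first show that $K\cdot\Gamma\geq\sum_i\mu_i(\Gamma)$ for every
irreducible curve $\Gamma$. Suppose that $\Gamma$ contains exactly $s$
of the points. For $s\leq1$ this follows from (2) and the nefness of
$K$. For $s\geq2$, call these points $x_1,\dots,x_s$, numbered so that
$\mu_s(\Gamma)$ is the smallest of the $\mu_i(\Gamma)$ with $i\leq s$.

Let $a>0$ be a rational number with $(s-1)a^3b<K^3$. The number of
monomials of weight less than $na$ is asymptotic to $n^3a^3b/6$, while
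$h^0(nK)$ is asymptotic to $n^3K^3/6$. So there is an effective
$G\sim_{\bQ}K$ with $v_i(G)\geq a$ for all $i<s$. We may take $G$
defined over $k(x_1,\dots,x_{s-1})$. Then $G$ misses $x_s$, so it does
not contain $\Gamma$, and
$$K\cdot\Gamma\geq a\sum_{i<s}\mu_i(\Gamma)\geq
a\,\frac{s-1}s\sum_{i\leq s}\mu_i(\Gamma).$$
Since $s^3/(s-1)^2\leq s+6\leq K^3/b$, we can let $a$ tend to
$s/(s-1)$. This proves the claim.

Let $\sigma:Y\to X$ be the weighted blow-up of $v_1,\dots,v_N$. Let
$E_i$ be the rational multiple of the $i$-th exceptional divisor for
which strict transforms are given by
$\widetilde D=\sigma^*D-\sum v_i(D)E_i$. Then $E_i^3=b$ and
$E_i\cdot\widetilde\Gamma=\mu_i(\Gamma)$. By the claim,
$L=\sigma^*K-\sum E_i$ is nef. Therefore
$0\leq L^2\cdot\widetilde D=K^2\cdot D-b\sum v_i(D)$.
\end{proof}

A 2-form which vanishes at the points $x_i$ need not vanish on any
divisor. To obtain a divisor we differentiate with respect to the
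points, in the spirit of the Grauert--M\"ulich theorem and of
\cite{EKL}.

\begin{thm}\label{technical}
Under Assumptions \ref{ass}, let $I\subset\OO_V$ be an ideal sheaf with
$v_i(I)\geq\frac1m$ for all $i$. If $H^0(V,I^j\Omega_V^2)\neq0$, then
$$j\leq\frac{2m}3\cdot\frac{K^3}{Nb}+2.$$
\end{thm}

\begin{proof}
We may assume $j\geq3$. Put $U_l=H^0(V,I^l\Omega^2_V)$, and let $M_l$
be the $\bC(V)$-span of $U_l$ in the 3-dimensional space of rational
2-forms. Since
$$0\neq M_j\subset M_{j-1}\subset M_{j-2}\subset M_{j-3},$$
there is an $l$ with $j-2\leq l\leq j$ and $M_l=M_{l-1}$.

Let $\partial$ be a derivation of $\bC$ over $k$. As $V$ is defined
over $k$, it extends to a derivation of $\OO_V$, and it acts on
$\Omega_V^2$ according to the Leibniz rule. Thus
$\partial U_l\subset U_{l-1}$, and so $\partial M_l\subset M_l$. Write
a basis of $M_l$ in reduced echelon form with respect to a basis of
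2-forms defined over $k(V)$. Its entries are then killed by every
$\partial$, so they lie in $k(V)$. Hence the saturated subsheaf
$\mathcal F\subset\Omega^{[2]}_X$ with generic fibre $M_l$ is defined
over $k$. In particular it is a subbundle near each $x_i$.

Let $r$ be the rank of $\mathcal F$, and choose
$\alpha_1,\dots,\alpha_r\in U_l$ spanning $M_l$. Their exterior product
is a nonzero section of $\det\mathcal F$. Let $D$ be its divisor. Near
$x_i$, the line bundle $\det\mathcal F$ is a subbundle of
$\bigwedge^r\Omega_V^2$, so the local equation of $D$ lies in $I^{rl}$.
Thus $v_i(D)\geq rl/m$. By Lemma \ref{multi} and \eqref{ss},
$$Nb\,\frac{rl}m\leq K^2\cdot D\leq\frac23\,rK^3.$$
As $l\geq j-2$, the theorem follows.
\end{proof}

\section{\bf 3-folds covered by surfaces of small degree}

In this section \eqref{ss} is needed only in rank one. We recall that a
minimal surface of general type satisfies $p_g\leq\frac12K^2+2$ by
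Noether's inequality. It also satisfies $q\leq\frac12K^2$, because
$q\leq p_g$ and, by Debarre \cite{De}, $K^2\geq2p_g$ when $q>0$.

\begin{thm}\label{surfaces}
Suppose that $K\sim_{\bQ}\lambda S+D'$, where $\lambda>0$, $D'$ is
effective, and $S$ is a prime divisor through a very general point.
Then $V$ is covered by surfaces of general type whose minimal models
$S_0$ satisfy
$$h\leq\Big(1+\frac1\lambda\Big)^2
\Big(\frac{2q(S_0)}{3K_{S_0}^2}+\frac1\lambda\Big)K^3+2.$$
\end{thm}

\begin{proof}
The surface $S$ moves in a family covering $X$. So there are a smooth
projective family $\mathcal S\to T$ over a smooth connected curve and a
dominant morphism $\rho:\mathcal S\to V$, such that a general fibre
$S_t$ maps birationally onto a divisor $S'_t\equiv S$ of $X$. The
surface $S_t$ is of general type, since $V$ is. Let $S_0$ be its minimal
model and put $d=K^2\cdot S$. Then $0<d\leq K^3/\lambda$.

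For general $t$ the divisor $D'$ does not contain $S'_t$, so
$(K-\lambda S'_t)|_{S'_t}$ is pseudo-effective. On the normalization of
$S'_t$, the restriction of $K+S'_t$ is the canonical class plus an
effective different. Hence
\begin{equation}\label{adj}
K_{S_0}^2\leq\text{\rm vol}\big((K+S'_t)|_{S'_t}\big)\leq
\Big(1+\frac1\lambda\Big)^2d.
\end{equation}

Let $U\subset H^0(V,\Omega^2_V)$ be the kernel of the pull-back to
$S_t$. Holomorphic forms inject into cohomology, so $U$ does not depend
on $t$. Its codimension is at most $p_g(S_0)$. The exact sequence
$$0\to\Omega^1_{S_t}\to\Omega^2_{\mathcal S}|_{S_t}\to\Omega^2_{S_t}\to0$$
shows that the forms $\alpha\in U$ for which $\rho^*\alpha$ vanishes
along $S_t$, as a section of $\Omega^2_{\mathcal S}$, have codimension
at most $q(S_0)$ in $U$. For general $t$ the map $\rho$ is \'etale at
the generic point of $S_t$. Such a form then vanishes along $S'_t$ as a
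section of $\Omega_X^{[2]}$.

If a nonzero form vanishes along $j$ distinct divisors $S'_t$, then
$jd\leq\frac23K^3$ by \eqref{ss}. Consequently
$$h\leq p_g(S_0)+q(S_0)\Big(\frac{2K^3}{3d}+1\Big)\leq
K_{S_0}^2+2+\frac{2q(S_0)}{3d}K^3.$$
We conclude by \eqref{adj} and $d\leq K^3/\lambda$.
\end{proof}

\section{\bf The remaining cases}

\begin{setup}\label{m}
Until the end of the proof of Theorem \ref{main} we assume
$K^3>2^{24}$, and we set
$$m=\lfloor(K^3)^{1/4}\rfloor\geq64.$$
Then $K^3>(4m)^3$. Fix a very general point $x$ and an effective
$D\sim_{\bQ}K$ with $\mult_xD\geq4m$. In view of Theorem
\ref{surfaces}, we study the situation where
\begin{quote}
$(*)$ every component of $D$ through $x$ has coefficient less than $m$.
\end{quote}
An irreducible curve $C$ is called {\it small at} a very general point
$y$ if $K\cdot C<m\mult_yC$.

For any $\xi\leq m$, the numbers of \ref{ass} satisfy $K^3/b\geq m$.
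Hence $N\geq m-6$ and $K^3/(Nb)\leq1+\frac7{m-6}$. So, whenever Theorem
\ref{technical} applies, there is an integer $j$ with
\begin{equation}\label{j}
H^0(V,I^j\Omega_V^2)=0,\qquad j+2\leq\tfrac23(m+18).
\end{equation}
\end{setup}

The following lemma is a standard consequence of the method of Ein,
K\"uchle and Lazarsfeld; compare Nakamaye \cite{Na}.

\begin{lem}\label{diff}
If $C$ is small at a very general point $y$, then
$\mult_CD\geq\mult_yD-m$.
\end{lem}

\begin{proof}
Work on $V$ and spread $(y,C,D)$ out to a family over a smooth affine
variety $T$. The curves of the family cover $V$. By
\cite[Proposition 2.3]{EKL}, differentiating in the directions of $T$
produces an effective $D'\sim_{\bQ}K$ which does not contain $C$ and
has $\mult_yD'\geq\mult_yD-\mult_CD$. On the other hand
$\mult_yD'\cdot\mult_yC\leq K\cdot C$, so $\mult_yD'<m$.
\end{proof}

\begin{lem}\label{fibration}
Assume $(*)$, and assume that some curve is small at $x$. Then, after
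blowing up $V$, there is a fibration $f:V\to Z$ onto a surface, defined
over $k$, with the following properties.
\begin{itemize}
\item[(i)] The only curve which is small at a very general point is the
image $C$ of the fibre through that point.
\item[(ii)] The genus $g\geq2$ of the fibre and the number
$\xi=K\cdot C$ satisfy $\xi<m$ and $2g-2\leq(1+\frac1m)\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $C$ be small at $x$. Then $\mult_CD\geq3m$ by Lemma \ref{diff}. All
but countably many points $y\in C$ are very general in $X$. By
conjugation, each of them has a small curve.

Suppose that infinitely many of these $y$ have a small curve
$C_y\neq C$. Infinitely many of the $C_y$ are then distinct, and
$\mult_{C_y}D\geq2m$ by Lemma \ref{diff}. So the closed set where
$\pi^*D$ has multiplicity at least $2m$ contains a surface through
infinitely many points of $C$. This surface contains $x$, contrary to
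$(*)$.

Thus, for all but countably many $y\in C$, the curve $C$ is smooth at
$y$ and is the only small curve there. By conjugation, every very
general $y\in X$ has a unique small curve $C_y$, it is smooth at $y$,
and $C_{y'}=C_y$ for all but countably many $y'\in C_y$. The assignment
$y\mapsto C_y$ commutes with $\Aut(\bC/k)$. It is therefore a rational
map to the Chow variety, defined over $k$, and its general fibres are
the curves $C_y$. This proves (i) and $\xi<m$. We have $g\geq2$ because
$V$ is of general type.

Let $c$ be the log canonical threshold of $D$ at the generic point of
$C$. Then $c\leq\frac2{3m}$. By $(*)$, the components of $cD$ containing
$C$ have coefficients less than $1$, so $C$ is a minimal log canonical
centre at its generic point. Since $K$ is big and $C$ contains a very
general point, the usual tie-breaking gives an effective
$\Delta\sim_{\bQ}c'K$, with $c'<\frac1m$, which is log canonical at the
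generic point of $C$ and has a unique log canonical place there, with
centre $C$. Kawamata's subadjunction (\cite{Ka},
\cite[\S8.6]{Ko}) says that for such a curve
$(K+\Delta)\cdot C\geq2g-2$, where $g$ is the genus of the
normalization. This proves (ii).
\end{proof}

\begin{setup}\label{nocurve}{\bf The case without small curves.}
Assume that no curve is small at $x$. Take $\xi=m$ and any
$z_1,z_2,z_3$. Then Assumptions \ref{ass} hold. Let $I$ be the ideal of
$\{x_1,\dots,x_N\}$.

A holomorphic 2-form on $V$ is closed, so its leading Taylor term at a
point is closed. The closed 2-forms in three variables with homogeneous
coefficients of degree $l$ form a space of dimension
$$3\binom{l+2}2-\binom{l+1}2=(l+1)(l+3).$$
With $j$ as in \eqref{j}, we obtain
\begin{equation}\label{bound0}
h\leq N\sum_{l<j}(l+1)(l+3)\leq\frac{K^3}{m^3}\cdot\frac{(j+2)^3}3\leq
\frac8{81}\Big(1+\frac{18}m\Big)^3K^3<\frac29K^3.
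\end{equation}
\end{setup}

\begin{setup}\label{curve}{\bf The fibred case.}
Assume that we are in the situation of Lemma \ref{fibration}. Take
$\xi=K\cdot C$, take $z_1,z_2\in k(Z)$, and complete them to a
transcendence basis by $z_3$. Then $\mu_x(C)=\xi=K\cdot C$. Any other
curve $\Gamma$ through $x$ has
$K\cdot\Gamma\geq m\mult_x\Gamma\geq\mu_x(\Gamma)$. So Assumptions
\ref{ass} hold. Let $C_i$ be the fibre of $f$ through $x_i$ and let $I$
be the ideal of $\bigcup C_i$.

Near a point of $C_i$ use the coordinates $u_1,u_2$ of the base and a
coordinate $y$ along the fibre. A 2-form is written
$$\alpha=a_1\,du_1\wedge dy+a_2\,du_2\wedge dy+a_0\,du_1\wedge du_2,$$
and $d\alpha=0$ means that
$\partial_{u_1}a_2-\partial_{u_2}a_1+\partial_ya_0=0$. Suppose that
$\alpha\in H^0(I^l\Omega_V^2)$. The terms of degree $l$ in $u_1,u_2$ of
$a_1dy$ and $a_2dy$ define a polynomial 1-form in $u_1,u_2$ with values
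in $H^0(C_i,K_{C_i})$. This 1-form is closed, since $\partial_ya_0$ has
no term of degree $l-1$. So it is the differential of a homogeneous
polynomial of degree $l+1$, and it lies in a space of dimension
$g(l+2)$. When it vanishes, the degree $l$ term of $a_0$ has
coefficients which are global functions on $C_i$, so it lies in a space
of dimension $l+1$.

By \eqref{j} and Lemma \ref{fibration}(ii) we get
\begin{equation}\label{bound1}
\begin{split}
h&\leq N(g+1)\sum_{l<j}(l+2)\leq\frac{K^3}{m^2\xi}\,(g+1)\,\frac{(j+2)^2}2\\
&\leq\frac{g+1}{9(g-1)}\Big(1+\frac1m\Big)\Big(1+\frac{18}m\Big)^2K^3
\leq\frac{g+1}{9(g-1)}\Big(1+\frac{43}m\Big)K^3.
\end{split}
\end{equation}
The factor $\frac{g+1}{9(g-1)}$ equals $\frac13$ for $g=2$ and is at
most $\frac29$ for $g\geq3$.
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
\begin{proof}
If $(*)$ fails, apply Theorem \ref{surfaces} with $\lambda=m$. The
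number $\theta=2q(S_0)/(3K_{S_0}^2)$ is at most $\frac13$, and it is at
most $\frac29$ unless $K^2_{S_0}<3q(S_0)$. We get
$h\leq(\theta+\frac2m)K^3+2$. If $(*)$ holds, we have \eqref{bound0} or
\eqref{bound1}.

In every case $h\leq\theta K^3+\frac{43}{3m}K^3+2$ with
$\theta\leq\frac13$, and with $\theta\leq\frac29$ outside the exceptions
listed in (ii). Since $K^3/m\leq\frac{65}{64}(K^3)^{3/4}$, we have
$\frac{43}{3m}K^3+3\leq15(K^3)^{3/4}$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $\chi(\OO_V)>0$, Theorem \ref{main} gives
$$\chi(\OO_V)\leq(\tfrac13+\tfrac{15}{64})\Vol(V)<\tfrac34\Vol(V).$$
If $\chi(\OO_V)\leq0$ and $q>0$, use \cite{HZ}. If $\chi(\OO_V)\leq0$
and $q=0$, then $|\chi(\OO_V)|\leq p_g-1$. The inequality follows from
\cite{CCJ} when $p_g\geq21$ and is trivial otherwise. Equality holds for
the 3-folds of Kobayashi \cite{Kob}; see \cite{Hu}.

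(ii) Apply Theorem \ref{main} to connected \'etale covers of degree
$n\to\infty$. Both $\chi(\OO)$ and the volume are multiplied by $n$.
\end{proof}
\end{setup}

\begin{setup}\label{construction}{\bf Construction of Example \ref{ex}.}
We use a special member of the classical family of surfaces with
$K^2=2$ and $p_g=q=1$; see \cite{Ca}. Let $E=\bC/\bZ[i]$, so that
$\wp(iz)=-\wp(z)$. The function
$$\varphi=2\wp(z_1-z_2)\big(\wp(z_1)+\wp(z_2)\big)-\wp(z_1)\wp(z_2)$$
on the symmetric square $E^{(2)}$ has polar divisor $\Delta+2A$. Here
$\Delta$ is the diagonal, and $A$ is the image of $E\times\{0\}$, an
ample divisor with $A^2=1$. These two curves meet only at the point
$o=(0,0)$.

Let $B$ be the member $\varphi=c$ of the pencil, for general $c$. It is
smooth off $A$, by Bertini's theorem and the smoothness of $\Delta$.
Along $A\setminus\{o\}$ the leading coefficient of $\varphi$ is
$\wp(z_1)$, so $B$ has at most double points there. At $o$ use the
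coordinates $s=z_1+z_2$ and $p=z_1z_2$. The equation of $B$ is
$$(z_1-z_2)^2p^2(\varphi-c)=s^2+ap^3+\cdots,$$
where $a\neq0$ for general $c$, and the omitted terms have weight
greater than $6$ when $s,p$ have weights $3,2$.

Let $F\to E^{(2)}$ be the double cover obtained by adjoining
$(\wp(z_1)-\wp(z_2))\sqrt{\varphi-c}$. It is branched along $B$, so it
has Du Val singularities. The divisor of the form
$\omega=dz_1\wedge dz_2/\sqrt{\varphi-c}$ is the pull-back of $A$. Hence
$K_F$ is ample, $K_F^2=2$ and $p_g(F)=q(F)=1$. The holomorphic 1-forms
are the multiples of $ds$. Over $o$ the surface is
$w^2=s^2+ap^3+\cdots$, where $w=(z_1-z_2)p\sqrt{\varphi-c}$. The
substitution $z_j\mapsto-iz_j$,
$\sqrt{\varphi-c}\mapsto-\sqrt{\varphi-c}$ defines an automorphism
$\gamma$ of $F$ of order $4$. It fixes $\omega$ and sends $(s,p,w)$ to
$(i^3s,i^2p,i^3w)$.

Let $C$ be the curve $\tau^4=\prod_{j=1}^{4l}(t-t_j)$, with distinct
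$t_j$ and $l\geq3$. Then $\deg K_C=12l-8$. Let $\gamma$ act on $C$ by
$\tau\mapsto i\tau$, with fixed points $c_1,\dots,c_{4l}$. Take for $V$
a resolution of $(F\times C)/\langle\gamma\rangle$. Its holomorphic
forms are the invariant forms on a resolution of $F\times C$. In positive
degree these are spanned by $\omega$ and the forms
$ds\wedge t^e\,dt/\tau^3$ with $0\leq e\leq3l-2$. So $p_g=q=0$ and
$\chi(\OO_V)=3l+1$.

Let $v$ be a divisorial valuation of $F\times C$, with log discrepancy
$a(v)$ and ramification index $e(v)\leq4$ over $V$. An invariant
$n$-canonical form $\eta$ is regular along the induced valuation of $V$
if and only if
\begin{equation}\label{descent}
v(\eta)\geq n\big(e(v)-a(v)\big).
\end{equation}
If $e(v)>1$, then $v$ is centred in a fibre $F\times\{c_j\}$ and is not
the fibre itself, so $a(v)\geq2$. Thus \eqref{descent} holds for all
forms vanishing to order $2n$ along these fibres. As
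$K_C-2\sum c_j$ is ample, $V$ is of general type.

Now let $v_j$ be the valuation at the point over $(o,c_j)$ which gives
$(s,p,w,\tau)$ the weights $(3,2,3,1)$. It has $a(v_j)=9-6=3$ and
$e(v_j)=4$. Let $G_j$ be the exceptional divisor of its weighted
blow-up, so that $G_j^3=\frac6{18}=\frac13$. By \eqref{descent},
$\Vol(V)$ is at most the volume of $L=K_{F\times C}-\sum G_j$.

We check that $L$ is nef. A curve of degree $n>0$ over $C$ has
$\sum G_j$-degree at most $4ln\leq n\deg K_C$. A curve $\Gamma$ in
$F\times\{c_j\}$ which is not contained in the divisor of $\omega$ has
$G_j$-degree at most $\frac12K_F\cdot\Gamma$, since $p$ is a local
equation of that divisor. The divisor of $\omega$ itself has two
branches over $o$, each of $G_j$-degree $\frac13$, and its components
have $K_F$-degree at least $1$. So $L$ is nef, and
$$\Vol(V)\leq\frac14L^3=\frac14\Big(6(12l-8)-\frac{4l}3\Big)
=\frac{53}3\,l-12,$$
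where the factor $\frac14$ comes from taking invariant sections.
\end{setup}

\begin{question}
What is the upper limit of $\chi(\OO_V)/\Vol(V)$ as
$\Vol(V)\to\infty$? Is it attained by 3-folds fibred by surfaces with
$K^2=2$ and $p_g=q=1$?
\end{question}

\end{document}
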